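\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}

\begin{document}

\title[Repeated values of Carmichael's function]
{A simpler proof of the Ford--Luca theorem on repeated values of
Carmichael's function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ford and Luca reduced the analogue of Carmichael's conjecture for the
function $\lambda$ to a statement about each prime power, and proved that
statement for all prime powers beyond an effective bound. We give a simpler,
elementary proof of their theorem. It involves neither zeros of
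$L$-functions nor a count of prime chains, and the deepest result quoted is
the fundamental lemma of sieve theory.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Carmichael's function $\lambda(n)$ is the exponent of the group
$(\ZZ/n\ZZ)^*$. The following analogue of Carmichael's conjecture on Euler's
function is due to Banks, Friedlander, Luca, Pappalardi and Shparlinski
\cite{BFLPS}.

\begin{conj}\label{conjA}
The function $\lambda$ takes no value exactly once.
\end{conj}

Ford and Luca \cite{FL} reduced this to a problem about shifted primes, which
we describe after fixing some conventions.

\medskip

{\bf Notation.} We reserve $p,q,r$ for primes. A prime power $p^a$ has
$a\ge1$, and is \emph{proper} if $a\ge2$. All implied constants are
effective, and they are absolute unless a subscript shows otherwise.

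\medskip

Attach to each prime $q$ a tree with root $q$, in which the children of a
node $r^e$ are the prime powers exactly dividing $r-1$. Write $f(q)$ for the
largest proper prime power in this tree, or $1$ if there is none. Thus
$f(q)<q$, $f(2)=1$, and
\be\label{rec}
f(q)=\max\Bigl(\{f(r): r\,\|\,(q-1)\}\cup\{r^e: r^e\,\|\,(q-1),\ e\ge2\}\Bigr)
\qquad(q\ge3).
\ee
For instance, $103-1=2\cdot3\cdot17$ and $17-1=2^4$, so $f(103)=16$.

\begin{conj}[Ford and Luca]\label{conjB}
Each prime power $p^a$ divides $q-1$ for some prime $q$ satisfying
$f(q)<p^{a+1}$.
\end{conj}

It is shown in \cite{FL} that Conjecture \ref{conjB} implies Conjecture
\ref{conjA}, and that both follow from the Extended Riemann Hypothesis. The
main theorem there, \cite[Theorem 3]{FL}, establishes Conjecture \ref{conjB}
unconditionally for all $p^a$ beyond an effective bound. Our purpose is to
give a simpler proof of that theorem, in the following form.

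\begin{thm}\label{main}
There are effective constants $K$ and $L$ such that every prime power $p^a>K$
admits a prime $q\le p^{(a+1)L}$ with $p^a\,\|\,(q-1)$ and $f(q)<p^{a+1}$.
When $a\ge2$, one can arrange that $f(q)=p^a$.
\end{thm}

The last assertion comes from the choice of parameters, and answers Question
(1) of \cite{FL} for large prime powers. We do not compute $K$, so the two
conjectures are not settled here.

We keep the plan of Ford and Luca, which is to produce many primes $q$ with
$p^a\,\|\,(q-1)$ and then discard those with $f(q)$ large. For the first step
they quote an asymptotic form of Linnik's theorem
\cite[Proposition 18.5]{IK}, which rests on a log-free zero-density estimate
and the Deuring--Heilbronn phenomenon. For the second they quote the bound of
Ford, Konyagin and Luca \cite{FKL} for the number of prime chains. We quote
neither result.

The second step becomes a single inequality $S\le\theta S+O(y^{-1/2})$, with
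$\theta<1$, for a sum over the unwanted primes. The constant $\theta$ and its
evaluation are taken from the row-sum computation in \cite[\S2]{FKL}. Applying
that computation directly to the unwanted primes removes the chains, the
matrices and the partial summations. For the first step a lower bound with
logarithmic weights is enough.

\begin{thm}\label{primes}
There is an effective constant $L\ge1$ with the following property. If
$m\ge3$ is a power of $p$, and $\psi(b)=1$ for every real character $\psi$
modulo $m$, then
$$
\sum_{\substack{q\le m^L\\ q\equiv b\ (\mathrm{mod}\ m)}}\frac1q
\gg\frac{1}{\phi(m)\sqrt p\,\log m}.
$$
\end{thm}

This estimate is known, but we give a short proof from first principles. It
is essentially Dirichlet's proof of his theorem, carried out for real $s>1$
with the small primes sifted out. The only inputs are Mertens' estimates, the
fundamental lemma, and the lower bound for $L(1,\psi)$ given by the class
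number formula.

Proofs of Linnik's theorem that combine a sieve with orthogonality in place
of zero-density estimates go back to Elliott \cite{El}. Others are due to
Friedlander and Iwaniec \cite[Chapter 24]{FI}, to Granville, Harper and
Soundararajan \cite{GHS}, and to Matom\"aki, Merikoski and Ter\"av\"ainen
\cite{MMT}. The closest to ours is the account of Koukoulopoulos
\cite[Chapters 22 and 27]{Ko}, from which we take the use of $L$-functions
with their small Euler factors removed. Sifting $1*\psi$ to deal with an
exceptional character $\psi$ is also an old idea; see \cite{Mo} and
\cite[Chapter 24]{FI}. The proofs in \cite{FI,GHS,Ko,MMT} treat the
exceptional case by a separate argument. Here one computation, with the
logarithmic derivative of the sifted product $L(s,\chi)L(s,\chi\psi)$, works
whatever the size of $L(1,\psi)$. Recently Granville \cite{Gr}, developing
work of Pollack, obtained a stronger bound than Theorem \ref{primes} using
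OpenAI's exclusion of Siegel zeros \cite{OA}. Our argument does not need
these results.

Section \ref{sec:main} deduces Theorem \ref{main} from Theorem \ref{primes},
and Section \ref{sec:primes} proves Theorem \ref{primes}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $y>1$, let $\DD(y)$ consist of the proper prime powers $\ge y$ together
with the primes $q$ for which $f(q)\ge y$. By \eqref{rec}, every prime in
$\DD(y)$ has the form $1+nd$ with $n\ge1$ and $d\in\DD(y)$.

\begin{lem}\label{thin}
For $s>1$ and $y>1$ we have $\sum_{d\in\DD(y)}d^{-s}\ll_s y^{-1/2}$.
\end{lem}

\begin{proof}
Choose an even squarefree integer $w$, depending only on $s$, such that
$$
\theta:=\frac1{2^s-1}\prod_{r\nmid w}(1-r^{-s})^{-1}<1.
$$
We may assume that $y>w$, since the sum is at most $\zeta(s)$. The primes in
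$\DD(y)$ exceed $y$, so they are coprime to $w$. There are $O(\sqrt x)$
proper prime powers up to $x$, so those in $\DD(y)$ contribute $O(y^{-1/2})$.

For $b\in(\ZZ/w\ZZ)^*$, let $S(b)$ be the sum of $q^{-s}$ over the primes
$q\in\DD(y)$ in the class $b$, and let $S=\max_bS(b)$, which is finite. Write
$q=1+nd$, use $q^{-s}\le(nd)^{-s}$, and sort the prime values of $d$ by their
class modulo $w$. This gives
$$
S(b)\le O_s(y^{-1/2})+S\sum_{n\ge1}\frac{N(n)}{n^s},
$$
where $N(n)$ is the number of $c\in(\ZZ/w\ZZ)^*$ with $cn\equiv b-1\pmod w$.
Put $v=(b-1,w)$, and note that $v$ is even. By the Chinese remainder theorem,
$N(n)=\phi(v)$ if $(n,w)=v$, and $N(n)=0$ otherwise. Hence
$$
\sum_{n\ge1}\frac{N(n)}{n^s}
=\prod_{r\mid v}\frac{r-1}{r^s-1}\prod_{r\nmid w}(1-r^{-s})^{-1}\le\theta.
$$
Therefore $S\le\theta S+O_s(y^{-1/2})$, so $S\ll_s y^{-1/2}$. Summing over
the $\phi(w)$ classes proves the lemma.
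\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p^a\ge8$, take $L$ from Theorem \ref{primes}, and set
$$
m=p^{a+1},\qquad y=m^{2/3},\qquad s=1+\frac1{24L}.
$$
Let $Q$ be the set of primes $q\le m^L$ with $p^a\,\|\,(q-1)$. These are the
primes up to $m^L$ in the classes $1+jp^a$ modulo $m$, where $1\le j\le p-1$.
Every real character modulo $m$ equals $1$ on these classes, because its
conductor divides $p$ (or $8$, if $p=2$). Since $\phi(m)=(p-1)p^a$ and
$\sqrt p\le m^{1/4}$, Theorem \ref{primes} gives
$$
\sum_{q\in Q}\frac1q\gg\frac{1}{p^am^{1/4}\log m}.
$$
Let $Q'$ be the set of $q=1+p^an\in Q$ for which $n$ has a divisor in
$\DD(y)$. For such $q$ we have $1/n\le m^{1/24}n^{-s}$, so Lemma \ref{thin}
gives
$$
\sum_{q\in Q'}\frac1q\le\frac{m^{1/24}}{p^a}\,\zeta(s)\sum_{d\in\DD(y)}d^{-s}
\ll\frac1{p^am^{7/24}}.
$$
As $\frac7{24}>\frac14$, there is a prime $q=1+p^an$ in $Q\setminus Q'$ once
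$p^a$ exceeds an effective constant $K$.

In the maximum \eqref{rec} for this $q$, every term arising from $n$ is less
than $y$. If $a=1$, the remaining term is $f(p)<p$, so $f(q)<y<p^2$. If
$a\ge2$, the remaining term is $p^a\ge y$, so $f(q)=p^a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{primes}}\label{sec:primes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the fundamental lemma of sieve theory in dimension two; see, for
example, \cite[Theorem 18.11]{Ko}.

\begin{lem}\label{sieve}
Let $(a_n)$ be a finite sequence of nonnegative numbers, let $X\ge0$ and
$z\ge2$, and let $P$ be the product of the primes $\le z$. Let $g$ be
multiplicative with $0\le g(r)\le1-(1-1/r)^2$ for all $r$. Then, for $u\ge1$,
$$
\sum_{(n,P)=1}a_n=\bigl(1+O(e^{-u})\bigr)X\prod_{r\le z}(1-g(r))
+O\biggl(\sum_{\substack{d\mid P\\ d\le z^u}}
\Bigl|\sum_{d\mid n}a_n-g(d)X\Bigr|\biggr).
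$$
\end{lem}

In this section all characters and congruences are modulo $m$, and $b$ is a
reduced class. Put
$$
\phi=\phi(m),\qquad z=m^{24},\qquad \ell=4\log z,
$$
and let $\sum^*$ denote a sum over integers with no prime factor $\le z$. A
real nonprincipal character $\psi$ coincides with a primitive character of
conductor $p$, $4$ or $8$. Thus $L(1,\psi)\gg p^{-1/2}$ by Dirichlet's class
number formula \cite[\S6]{Da}.

Let $H$ be either $\{\chi_0\}$ or $\{\chi_0,\psi\}$ for such a $\psi$, and
let $\one_H$ be its indicator function. Define
$$
\sum_{n\ge1}\frac{h(n)}{n^s}=\prod_{\xi\in H}L(s,\xi),\qquad
g(r)=1-\prod_{\xi\in H}\Bigl(1-\frac{\xi(r)}r\Bigr),\qquad
\kappa(b)=\sum_{\xi\in H}\xi(b).
$$
Then $h\ge0$, and $h\xi=h$ for $\xi\in H$. Let $\rho$ be the residue of
$\sum h(n)n^{-s}$ at $s=1$, and put
$$
\eta=\rho\ell\prod_{r\le z}(1-g(r)).
$$
By Mertens' theorem,
\be\label{eta}
\begin{aligned}
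\eta&\asymp1&&\text{if } H=\{\chi_0\},\\
\eta&\asymp L(1,\psi)\prod_{r\le z}\Bigl(1-\frac{\psi(r)}r\Bigr)
\gg\frac1{\ell\sqrt p}&&\text{if } H=\{\chi_0,\psi\}.
\end{aligned}
\ee
In both cases $\eta/\ell\gg1/m$.

\begin{lem}\label{count}
For $x\ge1$,
$$
\sumst_{\substack{1<n\le x\\ n\equiv b}}h(n)
=\frac{\eta x}{\phi\ell}\Bigl(\kappa(b)+O(x^{-1/\ell})\Bigr).
$$
\end{lem}

\begin{proof}
We first show that, for all $x>0$, all $\chi$ and all squarefree $d$,
\be\label{level}
\sum_{n\le x,\ d\mid n}h(n)\chi(n)=\one_H(\chi)g(d)\rho x+O(m\sqrt x).
\ee
Since $h\xi=h$ for $\xi\in H$, we may assume that $\chi=\chi_0$ or
$\chi\notin H$.

Let $d=1$. The case $H=\{\chi_0\}$ is clear. Otherwise we are summing
$\chi(j)(\chi\psi)(k)$ over $jk\le x$, and $\chi\psi$ is nonprincipal. The
terms with $k>\sqrt x$ total $O(m\sqrt x)$, on summing over $k$ first. The
terms with $k\le\sqrt x$ total $O(m\sqrt x)$ if $\chi\ne\chi_0$. If
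$\chi=\chi_0$, they total
$$
\sum_{k\le\sqrt x}\psi(k)\Bigl(\frac{\phi x}{mk}+O(1)\Bigr)
=\frac{\phi}{m}L(1,\psi)x+O(m\sqrt x)=\rho x+O(m\sqrt x).
$$
For general $d$, a comparison of Euler products shows that the restriction of
$h$ to the multiples of $d$ is the convolution $h_d*h$, where
$$
\sum_j\frac{h_d(j)}{j^s}
=\prod_{r\mid d}\Bigl(1-\prod_{\xi\in H}\bigl(1-\xi(r)r^{-s}\bigr)\Bigr).
$$
Here $\sum_jh_d(j)\chi_0(j)/j=g(d)$ and
$\sum_j|h_d(j)|j^{-1/2}\le\prod_{r\mid d}3r^{-1/2}\ll1$. So \eqref{level}
follows from the case $d=1$.

By \eqref{level} and orthogonality, the numbers $h(n)$ with $n\le x$ and
$n\equiv b$ satisfy the hypotheses of Lemma \ref{sieve} with
$X=\kappa(b)\rho x/\phi$, each remainder being $O(m\sqrt x)$. When $x\ge z$,
the remainders with $d\le x^{1/4}$, together with the term $n=1$, total
$$
\ll mx^{3/4}\le x^{7/8}m^{-2}\ll\frac{\eta x}{\phi\ell}\,x^{-1/\ell}.
$$
For $x\ge z^4$ the lemma follows on taking $u=(\log x)/\ell$, so that
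$z^u=x^{1/4}$. For $x<z^4$ we have $x^{-1/\ell}\asymp1$, and only the upper
bound $O(\eta x/(\phi\ell))$ is claimed. If $x<z$, the sum is empty. If
$z\le x<z^4$, sift by the primes $\le x^{1/4}$ with $u=1$; this changes
$\prod(1-g(r))$ by a bounded factor.
\end{proof}

For $0<t\le1$, define the sifted $L$-functions
$$
F_\chi(t)=\sumst_{n\ge1}\frac{\chi(n)}{n^{1+t/\ell}},\qquad
G_\chi(t)=\prod_{\xi\in H}F_{\chi\xi}(t)
=\sumst_{n\ge1}\frac{h(n)\chi(n)}{n^{1+t/\ell}}.
$$

\begin{lem}\label{series}
For $0<t\le1$ we have
$$
G_\chi(t)=1+\eta\Bigl(\frac{\one_H(\chi)}{t}+E_\chi(t)\Bigr),
$$
where, uniformly in $t$ and $b$,
$$
\sum_\chi|E_\chi(t)|^2\ll1,\qquad\sum_\chi\overline\chi(b)E_\chi(t)\ll1.
$$
The same two bounds hold with $E_\chi'$ in place of $E_\chi$.
\end{lem}

\begin{proof}
Apply partial summation to Lemma \ref{count} and substitute $x=e^{\ell u}$.
For some function $\Delta_b(u)\ll e^{-u}$ independent of $t$, we obtain
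$$
\sumst_{\substack{n>1\\ n\equiv b}}\frac{h(n)}{n^{1+t/\ell}}
=\frac\eta\phi\Bigl(1+\frac t\ell\Bigr)\int_0^\infty
\bigl(\kappa(b)+\Delta_b(u)\bigr)e^{-tu}\,du
=\frac\eta\phi\Bigl(\frac{\kappa(b)}t+R_b(t)\Bigr),
$$
where $R_b(t)\ll1$ and $R_b'(t)\ll1$. Multiplying by $\chi(b)$ and summing
over $b$ gives the formula, with $E_\chi=\phi^{-1}\sum_b\chi(b)R_b$. By
orthogonality,
$$
\sum_\chi|E_\chi|^2=\frac1\phi\sum_b|R_b|^2,\qquad
\sum_\chi\overline\chi(b)E_\chi=R_b,
$$
and likewise for the derivatives.
\end{proof}

The next lemma is a uniform version of the classical proof that
$L(1,\chi)\ne0$ for complex $\chi$.

\begin{lem}\label{nonzero}
We have $F_\chi(t)\ll1$ for $\chi\ne\chi_0$ and $0<t\le1$. Moreover, there
are an effective absolute constant $\delta\in(0,1]$ and a real nonprincipal
character $\psi$ such that $|F_\chi(t)|\ge\delta$ whenever
$\chi\notin\{\chi_0,\psi\}$ and $0<t\le\delta$.
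\end{lem}

\begin{proof}
Take $H=\{\chi_0\}$ in Lemma \ref{series}, so that $G_\chi=F_\chi$ and
$\eta\asymp1$. Then $F_{\chi_0}(t)\ll1/t$, while for $\chi\ne\chi_0$ both
$F_\chi=1+\eta E_\chi$ and $F_\chi'$ are $O(1)$.

Let $\chi_1,\chi_2$ be distinct nonprincipal characters. The inequality
$|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ and Lemma \ref{series} with $b=1$
show that the product of $|F_\chi(t)|$ over
$\chi\notin\{\chi_0,\chi_1,\chi_2\}$ is $O(1)$. On the other hand,
$$
\prod_\chi F_\chi(t)=\exp\biggl(\phi\sumst_{\substack{n>1\\ n\equiv1}}
\frac{\Lambda(n)}{n^{1+t/\ell}\log n}\biggr)\ge1.
$$
Hence $|F_{\chi_1}(t)F_{\chi_2}(t)|\gg t$.

Call $\chi\ne\chi_0$ \emph{small} if $|F_\chi(t)|<\delta$ for some
$t\in(0,\delta]$. In that case $F_\chi(\delta)\ll\delta$, because
$F'_\chi\ll1$. Two small characters would give $\delta\ll\delta^2$, which is
false for a suitable absolute $\delta$. So at most one character is small,
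and it is real, since its conjugate is also small. Let $\psi$ be this
character if it exists, and any real nonprincipal character otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primes}]
Take $\psi$ and $\delta$ from Lemma \ref{nonzero}, and let
$H=\{\chi_0,\psi\}$ and $0<t\le\delta$. By \eqref{eta},
$\eta\asymp\lim_{t\to0}F_\psi(t)\ll1$. Since $\psi(b)=1$, the Euler product
for $G_\chi$ and orthogonality give
$$
W(t):=\frac{2\phi}{\ell}\sumst_{n\equiv b}\frac{\Lambda(n)}{n^{1+t/\ell}}
=-\sum_\chi\overline\chi(b)\frac{G_\chi'(t)}{G_\chi(t)}.
$$
If $\chi\notin H$, then $|G_\chi(t)|\ge\delta^2$ and $G_\chi=1+\eta E_\chi$,
so
$$
\frac{G_\chi'}{G_\chi}=\eta E_\chi'-\frac{\eta^2E_\chi E_\chi'}{G_\chi}
=\eta E_\chi'+O\bigl(\eta|E_\chi|^2+\eta|E_\chi'|^2\bigr).
$$
By Lemma \ref{series}, these characters contribute $O(\eta)$ to $W(t)$ in
total. For the two characters $\chi\in H$ we have $G_\chi=G_{\chi_0}$. This
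series has nonnegative coefficients, so Lemma \ref{series} gives
$1\le G_{\chi_0}(t)\ll1/t$ and $-G'_{\chi_0}(t)=\eta/t^2+O(\eta)$. Thus
$$
W(t)=\frac{2\eta}{t^2G_{\chi_0}(t)}+O(\eta).
$$
In particular, $W(t)\ll\eta/t^2$, and $W(t)\ge c\eta/t-O(\eta)$ for an
absolute constant $c>0$.

Put $x=\exp(\ell/t^2)=m^{96/t^2}$. The terms of $W(t)$ with $n>x$ contribute
at most $e^{-1/(2t)}W(t/2)\ll\eta$. The proper prime powers contribute
$\ll(m/\ell)\sum_{r>z}r^{-2}\log r\ll m/z\ll\eta$. A prime $q\le x$
contributes at most $2\phi/(t^2q)$. Therefore
$$
\frac{2\phi}{t^2}\sum_{\substack{q\le x\\ q\equiv b}}\frac1q
\ge\frac{c\eta}t-O(\eta)\ge\eta,
$$
once $t$ is fixed as a sufficiently small absolute constant. Since
$\eta\gg1/(\sqrt p\,\log m)$ by \eqref{eta}, the theorem follows with
$L=96/t^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
%  References
%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
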